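\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry,hyperref}

\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\ERi}{ERi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the divergence of $\sum_\rho R(x^\rho)$]{A short proof of the divergence of Riemann's $R$-function summed over the zeros of the zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be Riemann's approximation to the prime-counting function, and let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$. Grobner recently proved that, for $x>1$ and $\theta<\Theta$, the sum of $R(x^\rho)$ over the non-trivial zeros of height at most $T$ is not $O(T^\theta)$. Thus the series in the often quoted formula $\pi(x)=R(x)-\sum_\rho R(x^\rho)$ diverges. We give a short proof of this theorem. It consists of an elementary bound for a derivative, one absolutely convergent Mellin transform, and partial summation against the zero-counting function. The same steps apply to the trivial zeros. They also show that the sum over the non-trivial zeros is $\Omega_\pm(T^{1/2}\log T)$.
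\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\subsection*{Context}
Riemann's function is given by $R(x^\rho):=\ERi(\rho\log x)$, where $\ERi$ is the entire function
\begin{equation}\label{eq:gram}
\ERi(z)=1+\sum_{k\ge1}\frac{z^k}{k\,k!\,\zeta(k+1)}.
\end{equation}
This is Gram's form of the series $\sum_{n\ge1}\frac{\mu(n)}n\Ei(z/n)$, see \cite{Elliott}, \S4.4--4.5. The explicit formula for the prime-counting function is frequently displayed as
$$\pi(x)=R(x)-\sum_\rho R(x^\rho),$$
with $\rho$ running over the zeros of $\zeta(s)$, for instance in \cite{Zagier}, p.\ 14. To reach this form from the formula of Riemann and von Mangoldt, one has to interchange the summations over $n$ and $\rho$. That step is discussed in \cite{Elliott}, \S5.1, and Grobner \cite{Grobner} has shown that it fails.

\subsection*{Results}
Write $m_\rho$ for the multiplicity of a zero $\rho$, and let
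$$
\Sigma R_T(x):=\sum_{\substack{\zeta(\rho)=0\\0<|\im\rho|\le T}}m_\rho\ERi(\rho\log x),
\qquad
\Theta:=\sup\{\re\rho:\ \zeta(\rho)=0,\ 0<\re\rho<1\}.
$$
The purpose of this note is to give a simpler proof of Grobner's theorem.

\begin{thm*}[Grobner]
Let $x>1$ and $\theta<\Theta$. Then $\Sigma R_T(x)\ne O(T^\theta)$ as $T\to\infty$. In particular, $\limsup_{T\to\infty}|\Sigma R_T(x)|=\infty$, so the series over the non-trivial zeros diverges.
\end{thm*}

The only earlier proof we know is the one in \cite{Grobner}. It represents $\ERi$ as the Laplace transform of a kernel whose integrability comes from the prime number theorem with an error term. It then integrates $\ERi(s\log x)\zeta'(s)/\zeta(s)$ around a rectangle of suitably chosen height. The horizontal sides need a decay estimate for $\ERi$, the right side needs Fourier inversion, and the left side needs the functional equation and Stirling's formula. What remains is an integral along a line to the left of the critical strip, whose Mellin transform is continued by means of two series expansions.

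Our starting point is that $\ERi$ varies very slowly. Using only $|\mu(n)|\le1$, one sees that $F(z):=\ERi(z\log x)$ satisfies
$$F'(z)\ll\frac{\log|z|}{|z|}\qquad(\re z\le1,\ |z|\ge2),$$
see Lem.\ \ref{lem:derivative}. Hence the precise position of the zeros hardly matters. We may move all of them to the imaginary axis and then replace them by their average density. This gives
$$
\Sigma R_T(x)=\frac1\pi P(T)+O(\log^3T),\qquad P(T):=\int_1^T\re F(it)\,\log\frac t{2\pi}\,dt,
$$
for all $T\ge2$, see Prop.\ \ref{prop:transfer}, and takes the place of the whole contour argument. On the imaginary axis, moreover, the Mellin transform can be evaluated in closed form. It has $\zeta(s)$ in its denominator (Prop.\ \ref{prop:mellin}), and the resulting poles force $P$ to be large (Prop.\ \ref{prop:growth}).

The plan of comparing $\Sigma R_T(x)$ with a logarithmically weighted integral is Grobner's. So is the argument for Prop.\ \ref{prop:growth}, which we include in full. Up to normalization, $P$ is the limiting case $A=0$ of the function $P_A$ in \cite{Grobner}, \S1.4. Rewriting a power series like \eqref{eq:gram} as a M\"obius series and studying its Mellin transform is the classical device behind the criteria of Riesz \cite{Riesz} and Hardy--Littlewood \cite{HL}, see also \cite{BaezDuarte}. Partial summation against the zero-counting function is standard as well, see e.g.\ \cite{BPT}. Our contribution is the observation that, once one passes to $F'$, these two devices suffice.

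The proof is complete at the end of Sect.\ \ref{sect:proof}. In Sect.\ \ref{sect:compl} we strengthen the theorem to
$$\Sigma R_T(x)=\Omega_\pm\bigl(T^{\re\rho}(\log T)^{m_\rho}\bigr)$$
for each non-trivial zero $\rho$, and we recover the divergence results of \cite{Grobner} that involve the trivial zeros. We do not revisit the complementary upper bounds $O(T^{\Theta+\varepsilon})$ given there.

\section{Riemann's function on the imaginary axis}
\subsection{Notation and classical facts}
Throughout, $x>1$ is fixed and $L:=\log x$. Implied constants may depend on $x$. We put
$$
F(z):=\ERi(Lz),\qquad f(t):=\re F(it),\qquad P(T):=\int_1^Tf(t)\log\frac t{2\pi}\,dt.
$$
Non-trivial zeros are written $\rho=\beta+i\gamma$. They satisfy $0<\beta<1$ and $\gamma\neq0$, they are symmetric about the real axis, and $\Theta\ge1/2$. Sums indexed by $\gamma$ count zeros with multiplicity.

We quote two textbook formulas. The first, \cite{Titchmarsh}, Thm.\ 9.4, says that the number $N(t)$ of zeros with $0<\gamma\le t$ is
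\begin{equation}\label{eq:N}
N(t)=\frac t{2\pi}\log\frac t{2\pi}-\frac t{2\pi}+E(t),\qquad E(t)\ll\log t\quad(t\ge2).
\end{equation}
The second is
\begin{equation}\label{eq:K}
\int_0^\infty(\cos u-1)u^{-s}\,du=\Gamma(1-s)\sin\frac{\pi s}2=:K(s)\qquad(1<\re s<2).
\end{equation}
After one integration by parts, this is Euler's integral $\int_0^\infty u^{w-1}\sin u\,du=\Gamma(w)\sin(\pi w/2)$ at $w=2-s$. The function $K$ is meromorphic on $\C$, and all its zeros and poles are real.

\subsection{The derivative of \texorpdfstring{$\ERi$}{ERi}}
The identity in the next lemma is a form of Riemann's expression for the density of the primes.

\begin{lemma}\label{lem:derivative}
For all $z\in\C$,
\begin{equation}\label{eq:derivative}
zF'(z)=\sum_{n\ge1}\frac{\mu(n)}n\bigl(e^{Lz/n}-1\bigr).
\end{equation}
For $\re z\le1$ and $|z|\ge2$,
\begin{equation}\label{eq:bounds}
F'(z)\ll\frac{\log|z|}{|z|}\qquad\text{and}\qquad F(z)\ll\log^2|z|.
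\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gram},
$$
zF'(z)=\sum_{k\ge1}\frac{(Lz)^k}{k!\,\zeta(k+1)}=\sum_{k\ge1}\frac{(Lz)^k}{k!}\sum_{n\ge1}\frac{\mu(n)}{n^{k+1}}.
$$
The double series converges absolutely, and summing over $k$ first gives \eqref{eq:derivative}. In the half-plane $\re w\le1$ we have $e^{Lw}-1\ll\min(1,|w|)$. Hence, for $\re z\le1$ and $|z|\ge2$,
$$
zF'(z)\ll\sum_{n\le|z|}\frac1n+\sum_{n>|z|}\frac{|z|}{n^2}\ll\log|z|.
$$
Integrating $F'$ along the segment from $2z/|z|$ to $z$ gives the bound for $F$.
\end{proof}

\subsection{The poles of the Mellin transform}
By \eqref{eq:bounds}, the function
$$H(s):=\int_1^\infty f(t)t^{-s}\,dt$$
is holomorphic for $\re s>1$.

\begin{proposition}\label{prop:mellin}
The function $H$ extends meromorphically to $\C$, with a pole of order $m_\rho$ at each non-trivial zero $\rho$.
\end{proposition}

\begin{proof}
Let $1<\sigma:=\re s<2$. We integrate by parts, insert the real part of \eqref{eq:derivative} at $z=it$, and substitute $u=Lt/n$. By \eqref{eq:K}, this gives
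\begin{align*}
(s-1)\int_0^\infty\bigl(f(t)-1\bigr)t^{-s}\,dt
&=\int_0^\infty tf'(t)\,t^{-s}\,dt\\
&=\sum_{n\ge1}\frac{\mu(n)}n\int_0^\infty\Bigl(\cos\frac{Lt}n-1\Bigr)t^{-s}\,dt
=\frac{L^{s-1}K(s)}{\zeta(s)}.
\end{align*}
The boundary terms vanish because $f(t)-1$ is $O(t)$ at $0$ and $O(\log^2t)$ at infinity. Sum and integral may be interchanged because, with absolute values inserted, the total is at most $L^{\sigma-1}|K(\sigma)|\zeta(\sigma)<\infty$. Splitting the first integral at $t=1$, we get
\begin{equation}\label{eq:H}
H(s)=\frac{L^{s-1}K(s)}{(s-1)\zeta(s)}+\frac1{s-1}-\int_0^1\bigl(f(t)-1\bigr)t^{-s}\,dt.
\end{equation}
The last integral is holomorphic for $\re s<2$, so \eqref{eq:H} continues $H$ to that half-plane. Since $K(\rho)\ne0$, there is a pole of order $m_\rho$ at $\rho$.
\end{proof}

\subsection{The growth of \texorpdfstring{$P$}{P}}

\begin{proposition}\label{prop:growth}
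If $\theta<\Theta$, then $P(T)\ne O(T^\theta)$.
\end{proposition}

\begin{proof}
We have $P(1)=0$, and $P(T)\ll T\log^3T$ for $T\ge2$ by \eqref{eq:bounds}. So for $\re s>1$, integration by parts gives
\begin{equation}\label{eq:G}
s\int_1^\infty P(t)t^{-s-1}\,dt=\int_1^\infty f(t)\log\Bigl(\frac t{2\pi}\Bigr)t^{-s}\,dt=-H'(s)-\log(2\pi)H(s)=:G(s).
\end{equation}
By Prop.\ \ref{prop:mellin}, $G$ is meromorphic on $\C$ and has a pole of order $m_\rho+1$ at each non-trivial zero $\rho$. If $P(T)=O(T^\theta)$, then the left-hand side of \eqref{eq:G} is holomorphic for $\re s>\theta$, and by the identity theorem so is $G$. This half-plane then contains no non-trivial zero, which means that $\theta\ge\Theta$.
\end{proof}

\section{Partial summation over the zeros}

\begin{proposition}\label{prop:transfer}
For all $T\ge2$,
$$\Sigma R_T(x)=\frac1\pi P(T)+O(\log^3T).$$
\end{proposition}

\begin{proof}
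Let $\rho=\beta+i\gamma$ be a zero with $2<\gamma\le T$. Applying \eqref{eq:bounds} on the segment from $i\gamma$ to $\rho$, we find
$$\re F(\rho)=f(\gamma)+O\Bigl(\frac{\log T}\gamma\Bigr).$$
By \eqref{eq:N},
$$\sum_{2<\gamma\le T}\frac1\gamma\le\frac{N(T)}T+\int_2^T\frac{N(t)}{t^2}\,dt\ll\log^2T.$$
Since $F(\bar z)=\overline{F(z)}$, pairing conjugate zeros therefore gives
$$\Sigma R_T(x)=2\sum_{0<\gamma\le T}\re F(\rho)=2\sum_{2<\gamma\le T}f(\gamma)+O(\log^3T).$$
By \eqref{eq:N} again,
$$
\sum_{2<\gamma\le T}f(\gamma)=\int_2^Tf(t)\,dN(t)
=\frac1{2\pi}\int_2^Tf(t)\log\frac t{2\pi}\,dt+\Bigl[f(t)E(t)\Bigr]_2^T-\int_2^Tf'(t)E(t)\,dt.
$$
The first term on the right is $P(T)/2\pi+O(1)$. The other two are $O(\log^3T)$, because $f(t)\ll\log^2t$, $f'(t)\ll t^{-1}\log t$ and $E(t)\ll\log t$.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

\begin{proof}[Proof of the Main Theorem]
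Suppose that $\Sigma R_T(x)=O(T^\theta)$ with $\theta<\Theta$. As $\Theta>0$, we may increase $\theta$ if necessary and assume $0<\theta<\Theta$. Then Prop.\ \ref{prop:transfer} gives $P(T)=O(T^\theta)$, contrary to Prop.\ \ref{prop:growth}. The assertion about the upper limit is the case $\theta=0$.
\end{proof}

\begin{remark}
The proof of Prop.\ \ref{prop:transfer} applies to any multiset in the strip $0\le\re z\le1$ that is symmetric about the real axis and satisfies \eqref{eq:N}. The Main Theorem thus remains true, with the same $\Theta$, if one sums over such a multiset instead of the zeros. The divergence comes from the coefficients $1/\zeta(k+1)$ in \eqref{eq:gram}. The contour argument of \cite{Grobner} uses more about the zeros, and it yields a finer comparison, with a constant plus $o(1)$ as remainder along suitable heights. The Main Theorem does not need that precision.
\end{remark}

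\section{Complements}\label{sect:compl}
\subsection{Oscillation in both directions}
The order of the poles of $G$ gives a stronger result. We use Landau's theorem, \cite{MV}, Lem.\ 15.1: if $A$ is real, continuous on $[1,\infty)$ and eventually non-negative, and if $\int_1^\infty A(t)t^{-s-1}\,dt$ has a finite abscissa of convergence $\sigma_c$, then the function defined by this integral is singular at $s=\sigma_c$.

\begin{theorem}
Let $x>1$, and let $\rho=\beta+i\gamma$ be a non-trivial zero of multiplicity $m$. Then
$$
\liminf_{T\to\infty}\frac{\Sigma R_T(x)}{T^\beta\log^mT}<0<\limsup_{T\to\infty}\frac{\Sigma R_T(x)}{T^\beta\log^mT}.
$$
In particular, $\Sigma R_T(x)=\Omega_\pm(T^{1/2}\log T)$. If some zero has real part $\Theta$, as is the case when $\Theta=1/2$, then the Main Theorem also holds for $\theta=\Theta$.
\end{theorem}

\begin{proof}
The function $H$, and hence $G$, is holomorphic at every real $s>0$. Indeed, $\zeta$ does not vanish on $(0,1)$, and at $s=1$ the first two terms of \eqref{eq:H} have simple poles with residues $-1$ and $1$. Put
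$$b:=\lim_{s\to\rho}(s-\rho)^{m+1}G(s)/s\ne0.$$
Let $\eta\in\{1,-1\}$ and $c>0$, and suppose that $A(t):=c\,t^\beta\log^mt-\eta P(t)$ is eventually non-negative. For $\re s>1$, \eqref{eq:G} gives
$$
\mathcal A(s):=\int_1^\infty A(t)t^{-s-1}\,dt=\frac{c\,m!}{(s-\beta)^{m+1}}-\eta\,\frac{G(s)}s.
$$
The right-hand side is meromorphic and has no real pole $s>\beta$. By Landau's theorem, the integral converges absolutely for $\re s>\beta$, and the identity persists there. As $A$ is eventually non-negative,
$$|\mathcal A(\rho+\delta)|\le\mathcal A(\beta+\delta)+O(1)\qquad(\delta\to0^+).$$
Multiplying by $\delta^{m+1}$ and passing to the limit, we obtain $|b|\le c\,m!$. Hence, for both signs $\eta$,
$$\limsup_{T\to\infty}\frac{\eta P(T)}{T^\beta\log^mT}\ge\frac{|b|}{m!}>0.$$
Now apply Prop.\ \ref{prop:transfer}. For the last two assertions, take a zero with $\beta\ge1/2$, respectively $\beta=\Theta$.
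\end{proof}

\subsection{The trivial zeros}
Following \cite{Grobner}, put
$$
\Sigma R^{triv}_T(x):=\sum_{1\le k\le T}F(-2k),\qquad
\Sigma R^*_T(x):=\sum_{\substack{\zeta(\rho)=0\\|\rho-\frac12|\le T}}m_\rho F(\rho),
$$
where the second sum includes both trivial and non-trivial zeros. In \cite{Grobner}, \S4, the next result is proved for the first sum by expanding a polylogarithm, and it is stated for the second with an indication of the method. That the non-trivial zeros govern $\ERi$ on the negative real axis appears earlier in a note of Bornemann \cite{Bornemann}.

\begin{theorem}[Grobner]
Let $x>1$ and $\theta<\Theta$. Then neither $\Sigma R^{triv}_T(x)$ nor $\Sigma R^*_T(x)$ is $O(T^\theta)$.
\end{theorem}

\begin{proof}
We may assume $\theta>0$. Let $P_1(T):=\int_1^TF(-t)\,dt$. The proof of Prop.\ \ref{prop:mellin} applies with $F(-t)$ in place of $f(t)$, if \eqref{eq:K} is replaced by $\int_0^\infty(e^{-u}-1)u^{-s}\,du=\Gamma(1-s)$, valid for $1<\re s<2$. It shows that
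$$s\int_1^\infty P_1(t)t^{-s-1}\,dt=\int_1^\infty F(-t)t^{-s}\,dt$$
extends meromorphically to $\C$, with a pole of order $m_\rho$ at each non-trivial zero $\rho$. This pole cannot cancel that of $G$, which has order $m_\rho+1$. As in Prop.\ \ref{prop:growth}, it follows that neither $P_1(T)$ nor $\frac1\pi P(T)+\frac12P_1(T)$ is $O(T^\theta)$.

By \eqref{eq:bounds}, $F(-2k)=\frac12\int_{2k}^{2k+2}F(-t)\,dt+O(k^{-1}\log2k)$. Summing over $k$, and using \eqref{eq:bounds} once more at the upper endpoint, we get
$$\Sigma R^{triv}_T(x)=\tfrac12P_1(2T)+O(\log^2T).$$
This proves the first claim. Next, $\Sigma R^*_T(x)$ differs from $\Sigma R_T(x)+\Sigma R^{triv}_{T/2}(x)$ only by terms with $T-1<|\gamma|\le T$ and by at most one term from a trivial zero. By \eqref{eq:N} there are $O(\log T)$ such terms, and by \eqref{eq:bounds} each is $O(\log^2T)$. Thus
$$\Sigma R^*_T(x)=\tfrac1\pi P(T)+\tfrac12P_1(T)+O(\log^3T),$$
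which proves the second claim.
\end{proof}

\end{document}
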